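# The Largest Decidable Class of Frobenius Valued Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dor and Halevi proved that separably closed valued fields with the endomorphism $x\mapsto x^q$ have a decidable theory, uniformly in $q$. We determine how far the hypothesis of separable closedness can be relaxed. Consider the Henselian valued fields of characteristic $p>0$ which have no finite separable extension of degree divisible by $p$, and which admit some Henselian valuation with separably closed residue field. We prove that this class is decidable uniformly in $q$, and that it contains every uniformly decidable class closed under finite separable extensions. Along the way we obtain an Ax–Kochen–Ershov principle for the nonstandard Frobenius in all characteristics, and a version of Gurevich's theorem on ordered abelian groups which is uniform in a scalar.

## 1. Introduction

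### 1.1. Motivation and Background

Let $\mathcal C$ be a class of valued fields of positive characteristic. The characteristic may vary and valuations may be trivial. Expand the language of valued fields by a function symbol $\sigma$, to be interpreted as $\phi_q\colon x\mapsto x^q$. The *Frobenius theory* of $\mathcal C$ is the set of sentences true in $(K,v,\phi_q)$ for all $(K,v)\in\mathcal C$ and all powers $q>1$ of the characteristic of $K$.

The main theorem of Dor and Halevi [DHa] says that the Frobenius theory of separably closed valued fields is decidable.

Recall that a valuation is *strictly Henselian* if it is Henselian with separably closed residue field. Call a field of characteristic $p>0$ *totally tame* if it admits a strictly Henselian valuation and has no finite separable extension of degree divisible by $p$. Let $\mathcal T$ be the class of all $(K,v)$ with $K$ totally tame and $v$ any Henselian valuation on $K$. This class is closed under algebraic extensions.

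**Theorem 1** (Theorems 5.2 and 6.10).

1. *The Frobenius theory of $\mathcal T$ is decidable.*
2. *If $\mathcal C$ is closed under finite separable extensions and has a decidable Frobenius theory, then $\mathcal C\subseteq\mathcal T$.*

Besides the separably closed valued fields, $\mathcal T$ contains the Hahn fields $\mathbf F_p^{\rm alg}((t^\Gamma))$ for all $p$-divisible $\Gamma$, and analogous fields of every imperfection degree. We first describe the earlier work on which the theorem rests.

**1.1.1. The Limit Theory of the Frobenius.** Hrushovski [Hr] identified the limit theory of $\phi_q$ on algebraically closed fields with $\mathrm{ACFA}$; see also [CH1, SV]. Separably closed fields were treated in [CH2]. Dor and Hrushovski [DHr] found the limit theory $\widetilde{\mathrm{VFA}}$ for algebraically closed valued fields, and [DHa] combines the two settings. We use the main results of [DHr] and the theory of transformally separable extensions of [DHa].

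**1.1.2. Ax–Kochen–Ershov Principles.** For a fixed $q$ the Frobenius is a term, and the model theory of separably tame fields [KP] applies. For valued difference fields of residue characteristic zero there are principles due to Azgin [Az], Durhan–Onay [DO] and, for non-surjective $\sigma$, Ramello [Ram]. These concern limits in which $p\to\infty$. Uniformity in $q$ also requires the limits in which $p$ is fixed.

**1.1.3. Ordered Abelian Groups.** Gurevich [Gu] proved the decidability of ordered abelian groups by reducing them to colored chains. We use the invariants of the Gurevich–Schmitt theory, in the form given by Cluckers and Halupczok [ClH]. The additional difficulty here is that a single sentence can refer to divisibility by $f(q)$, for $f$ a polynomial, and so involves infinitely many primes as $q$ varies.

**1.1.4. Undecidability.** Zou [Zo] showed that certain families of finite fields with Frobenius are undecidable, by defining all subsets of a large finite set. We follow this strategy, and produce the subsets by adapting arguments for the independence property due to Duret [Du], Kaplan–Scanlon–Wagner [KSW] and Johnson [Jo]. For arbitrary fields we also need Peluse's degree lowering method [Pe], and the construction of valuations from rigid elements and flag functions [AEJ, BT].

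### 1.2. Main Results

Theorem 1(1) rests on the following two statements.

**Theorem 2** (Theorem 3.4). *Let $K$ be an ultraproduct, with $q\to\infty$, of totally tame fields equipped with $\phi_q$ and a nontrivial strictly Henselian valuation. The theory of $K$ is determined by the theory of the residue difference field, the theory of the ordered $\mathbf Z[\sigma]$-module $\Gamma_K$, the imperfection degree, and whether $\sigma$ is onto. This remains true if $\Gamma_K$ carries additional relations.*

The new case is that of positive characteristic. We obtain it by Galois descent from $\widetilde{\mathrm{VFA}}$.

**Theorem 3** (Theorem 4.8). *The theory of $p$-divisible ordered abelian groups, with finitely many named convex subgroups and multiplication by $q=p^n$, is decidable uniformly in $q$.*

Theorem 1(2) is proved in the following form.

**Theorem 4** (Theorem 6.10). *Let $(K,v)$ be a valued field of positive characteristic which is not in $\mathcal T$. Then all finite graphs are uniformly interpretable, with parameters, in the finite separable extensions of $(K,v)$ equipped with Frobenius endomorphisms.*

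The closure hypothesis in Theorem 1(2) cannot simply be omitted, since one can add a single finite field to $\mathcal T$. We do not classify the individual infinite fields whose Frobenius theory is decidable.

## 2. Preliminaries

### 2.1. Conventions and Notation

We write $p$ for the characteristic exponent, $\mathbf F$ for $\mathbf F_p^{\rm alg}$, and $G_K$ for the absolute Galois group of $K$. The valuation ring, maximal ideal, residue field and value group are $\mathcal O,\mathcal M,k_K,\Gamma_K$. The ring $\mathbf Z[\sigma]$ is ordered with $\sigma$ infinitely large.

A computable list of sentences holds *eventually* in a class of structures indexed by prime powers if each sentence holds once $q$ exceeds a bound computable from it. The same is then true of the consequences of the list.

We use the following facts on Henselian valuations [EP, §4.4]. A refinement of a strictly Henselian valuation is strictly Henselian. Two incomparable Henselian valuations are both strictly Henselian. A field with no strictly Henselian valuation has a finest Henselian valuation.

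### 2.2. The Theory $\widetilde{\mathrm{VFA}}$

**Fact 2.1** ([DHr]; see [DHa, Fact 5.7 and Propositions 5.16, 5.27, 6.5]).

1. The theory $\widetilde{\mathrm{VFA}}$ is model complete and holds eventually in algebraically closed nontrivially valued fields with $\phi_q$. In a model, the residue field is a model of $\mathrm{ACFA}$ and the value group is an ordered $\mathbf Q(\sigma)$-vector space. Models with elementarily equivalent residue difference fields are elementarily equivalent.
2. If $M$ is nontrivially valued and transformally algebraically closed in a model $N$, then $M$ is a model and $k_M$ is transformally algebraically closed in $k_N$.
3. Let $M$ be an algebraically closed inversive subfield of a model. Each of the following determines the complete type of $x$ over $M$:
   - (a) $vx=0$ and the residue of $x$ is transformally transcendental over $k_M$;
   - (b) $vx$ lies outside $\Gamma_M\otimes\mathbf Q(\sigma)$, in a given cut;
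   - (c) $M$ is a model, and $x$ lies in all members of a given chain of closed $M$-balls with no common point in $M$.

For a sentence $\alpha$ of difference fields, let $Q_\alpha$ be the set of prime powers $q$ with $(\mathbf F_q^{\rm alg},\phi_q)\models\alpha$. Conditions of the form $q>N$ or $q\equiv r\pmod N$ can be expressed by such sentences.

**Fact 2.2** ([Hr, CH1]). One can decide whether $Q_\alpha$ is finite, and list it if so. If it is infinite, it contains infinitely many powers of one prime.

The last assertion holds because, for large $q$, the sentence $\alpha$ is equivalent to a statement about the action of $\phi_q$ on the roots of a fixed integer polynomial.

### 2.3. Transformally Separable Extensions

A difference field $F$ is a model of $\mathrm{FE}$ if it contains the perfect hull of $F^\sigma$, and $F^\sigma$ is separably closed in $F$. An extension $L/F$ is *transformally separable* if $F$ and $L^\sigma$ are linearly disjoint over $F^\sigma$. It is *almost transformally separable* if they are algebraically disjoint.

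A *twisted difference polynomial* is a polynomial in $x$ and the $x^{\sigma^i/p^j}$ with $i\ge1$. Its derivative is taken with respect to $x$ alone. Write $F\langle x\rangle$ for the field generated over $F$ by these elements.

**Fact 2.3** ([DHa, 4.17, 4.32, 4.33, 4.41, 4.46, 4.54, 4.55]). Let $F\subseteq L$ be models of $\mathrm{FE}$ and let $x\in L$.

1. If $x$ is transformally transcendental over $F$, then $F\langle x\rangle\models\mathrm{FE}$.
2. The extension $L/F$ is transformally separable if and only if it is separable and almost transformally separable.
3. Let $L/F$ be transformally separable. Then $L$ is a directed union of difference fields $L_0\supseteq F$, each containing a finite tuple $b$, transformally independent over $F$, such that every element of $L_0$ is a simple root of a twisted difference polynomial over $F\langle b\rangle$.
4. Let $L/F$ be transformally separable and $x\notin FL^p$. Then $x$ is transformally transcendental over $F$ and $L/F\langle x\rangle$ is transformally separable.
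5. Let $L/F$ be almost transformally separable. Then so is $L/F_1$, if $F_1\subseteq L$ is transformally algebraic over $F$, or if $F_1=F\langle x\rangle$ with $x$ transcendental over $FL^\sigma$. Such an $x$ exists if $F$ is countable and $L$ is $\aleph_1$-saturated and not inversive.

## 3. An Ax–Kochen–Ershov Principle

### 3.1. The Theory $\mathrm{TP}$

A *standard pair* is a pair $(K^{\rm alg},K)$, where $K$ is totally tame and carries a nontrivial strictly Henselian valuation, and $\sigma=\phi_q$.

In a pair $(\Omega,K)$, definable sets and elementary maps refer to $\Omega$ *without* the predicate for $K$. A *ball* is a set $a+\gamma\mathcal O$ or $a+\gamma\mathcal M$ with $\gamma\in\Gamma_\Omega$. For a closed ball $B$, the open subballs of the same radius form an affine line $\overline B$ over $k_\Omega$. A *center* of $Y\subseteq\overline B$ is a fixed point of a nonidentity affine transformation of $\overline B$ which preserves $Y$.

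**Definition 3.1.** Let $\mathrm{TP}$ be the following computable theory of pairs $(\Omega,K)$.

- **(P1)** $\Omega\models\widetilde{\mathrm{VFA}}$, the difference subfield $K$ is a nontrivially valued model of $\mathrm{FE}$, and $k_K=k_\Omega$.
- **(P2)** Every $K$-definable ball meets $K$.
- **(P3)** Every $K$-definable simple root of a twisted difference polynomial over $K$ lies in $K$.
- **(P4)** Let $a\in K$, $\gamma\in\Gamma_\Omega\setminus\Gamma_K$ and $B=a+\gamma\mathcal O$. A $K$-definable set $Y\subseteq\overline B$ contains $a+\gamma\mathcal M$ if and only if it contains one of its centers.

**Lemma 3.2.** *The theory $\mathrm{TP}$ holds eventually in standard pairs. In a standard pair, $\Gamma_K$ is $p$-divisible.*

*Proof.* The group $G=\mathrm{Aut}(K^{\rm alg}/K)$ preserves the valuation and commutes with $\sigma$, so it preserves all $K$-definable sets. It acts trivially on the residue field.

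A $K$-definable ball contains some $x\in K^{\rm sep}$, and hence all $n$ conjugates of $x$. As $p\nmid n$, it contains their average. This proves (P2). In particular $K$ is dense in its perfect hull, so $\Gamma_K$ is $p$-divisible and $k_K$ is algebraically closed. Now (P1) follows from Fact 2.1(1). For large $q$, a simple root as in (P3) is separably algebraic over $K$; being fixed by $G$, it lies in $K$.

For (P4), take $a=0$. The order $n>1$ of $\gamma$ modulo $\Gamma_K$ is prime to $p$. Choose $c\in K$ with $vc=n\gamma$. Some element of $G$ multiplies $c^{1/n}$ by a root of unity $\zeta\ne1$, and so acts on $\overline B$ as multiplication by $\zeta$. Thus $0$ is a center of $Y$.

Let $y$ be any center, belonging to a transformation of ratio $\zeta'\ne1$. Since $Y$ is finite or cofinite, the group $V$ of translations preserving $Y$ is finite or consists of all translations. It is stable under $\zeta$ and $\zeta'$, so $\zeta-1$ and $\zeta'-1$ act bijectively on it. Taking a commutator gives $(\zeta-1)(\zeta'-1)y\in V$. Hence $y\in V$, and $y\in Y$ if and only if $0\in Y$. ∎

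### 3.2. Extending by One Element

Fix $\aleph_1$-saturated models $(\Omega,K)$ and $(\Omega',K')$ of $\mathrm{TP}$. The ordered $\mathbf Z[\sigma]$-modules $\Gamma_K$ and $\Gamma_{K'}$ may carry countably many additional relations, and saturation includes these.

Let $F\subseteq K$ be a countable difference field. Call $f\colon F\to K'$ *good* if it is partial elementary from $\Omega$ to $\Omega'$ and induces a partial elementary map from $\Gamma_K$ to $\Gamma_{K'}$. For $\gamma\in\Gamma_F\otimes\mathbf Q(\sigma)$ we then have $\gamma\in\Gamma_K$ if and only if $f\gamma\in\Gamma_{K'}$.

Note that a nonzero element transformally algebraic over $F$ has value in $\Gamma_F\otimes\mathbf Q(\sigma)$, since two terms of an equation for it have equal value.

**Lemma 3.3.** *Let $(N,E)$ be a countable elementary subpair of $(\Omega,K)$, and let $f\colon F\to K'$ be good with $F\subseteq E$. Assume that $k_N$ is transformally algebraic over $k_F$ and that $\Gamma_E\subseteq\Gamma_F\otimes\mathbf Q(\sigma)$. Let $a\in E$.*

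1. *If $a$ is a simple root of a twisted difference polynomial over $F$, then $f\cup\{a\mapsto a'\}$ is elementary for some $a'\in K'$.*
2. *If $a$ is transformally transcendental over $F$, then $f\cup\{a\mapsto a'\}$ is elementary for all $a'$ in some ball of $K'$.*

*Proof.* Let $\widetilde F$ be the transformal algebraic closure of $F$ in $N$. By Fact 2.1(2) it is a model of $\widetilde{\mathrm{VFA}}$, with residue field $k_N$ and value group $\Gamma_F\otimes\mathbf Q(\sigma)$. For $c\in\widetilde F$ let $B(c)$ be the closed ball around $c$ of radius $v(a-c)$, or $\{a\}$ if $c=a$. Since $a-c$ is transformally algebraic over $E$, this radius lies in $\Gamma_{\widetilde F}\cup\{\infty\}$.

**Claim.** For each $c$ there is an elementary $g\colon\widetilde F\to\Omega'$ extending $f$ such that $gB(c)$ is $K'$-definable.

Let $Z\subseteq\Omega$ be the zero set of a nonzero difference polynomial over $F$ vanishing at $c$. The set $\{v(z-z'):z\ne z'\in Z\}$ is definable and lies in the countable group $\Gamma_{\widetilde F}$, so it is finite. Let $\gamma_1<\dots<\gamma_r$ be its elements below $\gamma_{r+1}:=v(a-c)$. Put
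$$U_0=\Omega,\qquad B_i=c+\gamma_i\mathcal O,\quad U_i=c+\gamma_i\mathcal M\quad(1\le i\le r),\qquad B_{r+1}=B(c).$$
All of these contain $a$. The set $B_{i+1}$ is the closed ball of radius $\gamma_{i+1}$ around any point of $Z\cap U_i$. It is therefore definable over $F$ and the code of $U_i$. Consequently, if $gU_i$ meets $K'$, then $gB_{i+1}$ is $K'$-definable.

We find by induction on $i\le r$ some $g$ for which $gU_i$ meets $K'$. Suppose $g$ works for $i<r$. By (P2) choose $b\in K'\cap gB_{i+1}$.

If $\gamma_{i+1}\in\Gamma_K$, then $g\gamma_{i+1}\in\Gamma_{K'}$. As $k_{K'}=k_{\Omega'}$, every member of $\overline{gB_{i+1}}$ meets $K'$, and the same $g$ works.

Otherwise put $U'=b+g(\gamma_{i+1})\mathcal M$. Let $Y\subseteq\overline{B_{i+1}}$ be definable over $F$ and the code of $B_{i+1}$. Then $Y$ is $K$-definable and $gY$ is $K'$-definable. By (P4) in both pairs, $U_{i+1}\in Y$ if and only if $U'\in gY$. So $f\cup\{U_{i+1}\mapsto U'\}$ is elementary, and we extend it to $\widetilde F$. This proves the claim.

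For (1), take $c=a$ and apply (P3).

For (2), we have $a\notin\widetilde F$. Since $k_{\widetilde F}=k_N$ and $v(a-c)\in\Gamma_{\widetilde F}$, every approximation $c\in\widetilde F$ to $a$ can be improved. Thus the $B(c)$ form a chain with no common point in $\widetilde F$. By the claim, (P2) and saturation, there is a single $g$ such that $\bigcap_c gB(c)$ meets $K'$. By saturation again, this intersection contains a ball of $K'$. Fact 2.1(3c) finishes the proof. ∎

### 3.3. The Equivalence Theorem

**Theorem 3.4.** *Let $(\Omega,K)$ and $(\Omega',K')$ be models of $\mathrm{TP}$. Assume that $k_K\equiv k_{K'}$ as difference fields, and that $\Gamma_K\equiv\Gamma_{K'}$ in a countable relational expansion of ordered $\mathbf Z[\sigma]$-modules. Assume that $K$ and $K'$ have the same imperfection degree, and that both or neither are inversive. Then $K\equiv K'$ as valued difference fields with the expanded value groups.*

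*Proof.* We may assume that the pairs are $\aleph_1$-saturated. Let $\mathcal F$ be the set of good isomorphisms $f\colon F\to F'$ between countable models of $\mathrm{FE}$ such that $K/F$ and $K'/F'$ are transformally separable. It is closed under unions of countable chains. By Fact 2.1(1) it contains the isomorphism of prime fields. We show that it has the back-and-forth property. Steps 2 and 3 follow the proof of [DHa, Theorem 7.3].

By (P2), each $K^{\sigma^n}$ is dense in $K$. By saturation, the perfect inversive field $K_\infty=\bigcap_nK^{\sigma^n}$ has the same residue field and value group as $K$.

Given $f\in\mathcal F$ and an element of $K$, choose a countable $(N,E)\prec(\Omega,K)$ containing $F$ and this element, such that $E\cap K_\infty$ has the same residue field and value group as $E$. The extension $K/E$ is transformally separable, being elementary. By symmetry it suffices to extend $f$ to $E$ within $\mathcal F$.

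**Step 1.** We may assume the hypotheses of Lemma 3.3.

Suppose that $x\in E\cap K_\infty$ has residue transformally transcendental over $k_F$, or has value outside $\Gamma_F\otimes\mathbf Q(\sigma)$. In the first case choose $x'\in K'_\infty$ with residue transformally transcendental over $k_{F'}$. In the second, choose it so that $vx'$ realizes the image under $f$ of the type of $vx$ in $\Gamma_K$. By Fact 2.1(3), applied to the algebraic closure of the inversive hull of $F$, the map $f\cup\{x\mapsto x'\}$ is elementary.

It extends to $F_1=F(x^{\sigma^ip^j}:i,j\in\mathbf Z)\subseteq E$. The value of a difference polynomial over $F$ at $x$ is the least value of its terms. So $\Gamma_{F_1}$ lies in the $\mathbf Q(\sigma)$-span of $\Gamma_F$ and $vx$, and the extension is good.

By Fact 2.3(1), $F_1=\bigcup_nF\langle x^{\sigma^{-n}}\rangle$ is a model of $\mathrm{FE}$. Since $F_1^{\sigma^{-1}}=F^{\sigma^{-1}}F_1$, the extension $K/F_1$ is transformally separable, and likewise on the other side. Now iterate.

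From here on, every elementary extension of $f$ to a difference subfield of $E$, with values in $K'$, is good and satisfies the hypotheses of Lemma 3.3.

**Step 2.** We may assume that $E=FE^p$.

Let $a\in E\setminus FE^p$. Then $a\notin FK^p$, as $E\prec K$. We also have $K'\ne F'K'^p$. This follows from saturation if the imperfection degree is infinite, and from comparing degrees otherwise. A proper subfield contains no ball. So by Fact 2.3(4) and Lemma 3.3(2) we can send $a$ to an element outside $F'K'^p$. By Fact 2.3(1) and (4), the extension to $F\langle a\rangle$ lies in $\mathcal F$. Now iterate.

**Step 3.** A $p$-basis of $F$ is now a $p$-basis of $E$. Hence $K'$ is separable over $gE$ for every embedding $g\supseteq f$ of $E$ in $K'$. By Fact 2.3(2), it remains to find an elementary $g\colon E\to K'$ extending $f$ which sends tuples algebraically independent over $E^\sigma$ to tuples algebraically independent over $K'^\sigma$.

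These requirements form a partial type. By Fact 2.3(3) and saturation, it suffices to embed one of the subfields $E_0\supseteq F\langle b_1,\dots,b_m\rangle$ described there, elementarily and with $K'$ almost transformally separable over the image.

Map the $b_i$ one at a time using Lemma 3.3(2). By Fact 2.3(5), the elements of $K'$ algebraic over the compositum of $K'^\sigma$ and the image so far form a proper subfield. We send $b_i$ outside it. Then map the remaining elements of $E_0$ one at a time using Lemma 3.3(1). Fact 2.3(5) gives the required almost transformal separability.

If $K$ and $K'$ are inversive, then so is $E$. In that case the independence requirement is vacuous, and we make the same construction without it. ∎

## 4. Ordered Abelian Groups with a Scalar

### 4.1. Spines

**Definition 4.1.** A *spine* of an ordered abelian group $\Gamma\ne0$ is a set $S$ of convex subgroups, containing $0$ and $\Gamma$, such that:

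1. for $n\ge0$ and $x\notin n\Gamma$, there is a largest $H=h_n(x)\in S$ with $x\notin H+n\Gamma$;
2. each $H=h_0(x)$ has an immediate successor $H^+$ in $S$, and $H^+/H$ is archimedean.

A *$q$-structure* is a two-sorted structure $(\Gamma,S)$ with the membership relation, where $\Gamma$ is $p$-divisible, $S$ is a spine, and $\sigma$ is multiplication by $q=p^n$. A sentence is *satisfiable at $q$* if it holds in some $q$-structure.

The set of all convex subgroups is a spine. Elementary substructures of $q$-structures are $q$-structures, so we may restrict to countable ones.

Put $h_n(x)=-\infty$ for $x\in n\Gamma$. For $n>0$ put
$$H^{[n]}=\{x:h_n(x)\le H\}=\bigcap_{H'>H}(H'+n\Gamma).$$
Define $h_{\mathfrak a}$ for ideals $\mathfrak a\subseteq\mathbf Z[\sigma]$, and $H^{[\mathfrak a]}$ for $\mathfrak a\ne0$, in the same way using $\mathfrak a\Gamma$.

A *lattice term* $U(\bar H)$ is built with $+$ and $\cap$ from the *generators* $H_i$, $\mathfrak a\Gamma$ and $H_i^{[\mathfrak a]}$, where $\mathfrak a\ne0$. We always include $0$ and $\Gamma$ in the tuple $\bar H$. An *index predicate* is a relation $[U(\bar H):U'(\bar H)]\ge m$ on $S$, where $U'$ is the intersection of $U$ with another lattice term.

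**Lemma 4.2.** *The subgroups $H$, $n\Gamma$ and $H^{[n]}$ generate a distributive lattice.*

*Proof.* Fix a finite tuple $\bar H$ and localize at a prime $\ell$. We may then assume that each $n$ is a power of $\ell$. If $H'$ is the member of $\bar H$ following $H$, then $H^{[n]}=(H^{[n]}\cap H')+n\Gamma$. The groups $H$ and $H^{[\ell^e]}\cap H'$ form one chain, and the $\ell^e\Gamma$ form another. By Birkhoff's theorem, two chains in a modular lattice generate a distributive lattice. ∎

**Proposition 4.3.** *For each sentence $\beta$ one can compute a sentence about $S$, in the order and the index predicates, which is eventually equivalent to $\beta$ in $q$-structures.*

*Proof.* The following axioms hold eventually:

- $\Gamma$ is an ordered $\mathbf Z[\sigma]$-module, and $S$ is a chain of convex submodules containing $0$ and $\Gamma$;
- the maps $h_{\mathfrak a}$ exist, and lattice terms obey the distributive law;
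- for $H=h_0(x)$ the successor $H^+$ exists, and $nH^+$ has dense image in $(H^+/H)\otimes\mathbf Q(\sigma)$ for all $0\ne n\in\mathbf Z[\sigma]$.

The last axiom uses $p$-divisibility. By compactness and a search for proofs, it suffices to show that two $\aleph_1$-saturated models are elementarily equivalent if their chains, with the index predicates, are.

Consider maps $f$ defined on a countable submodule $A\subseteq\Gamma$ and on a countable $S_0\prec S$ containing all $h_{\mathfrak a}(a)\ne-\infty$ for $a\in A$. We require that $f$ is an embedding of ordered modules on $A$, is elementary on $S_0$, and preserves the truth value of $a\in U(\bar H)$. Such an $f$ commutes with the $h_{\mathfrak a}$. We verify the back-and-forth property.

**Step 1.** Any elementary extension of $f|_{S_0}$ is allowed.

By distributivity it suffices to consider a sum $V$ of generators. Let $H$ be the largest element of $S$ occurring in it (or $0$), and let $\mathfrak a$ be the sum of the ideals occurring. If $\mathfrak a=0$, then $V=H$. Otherwise $H+\mathfrak a\Gamma\subseteq V\subseteq H^{[\mathfrak a]}$, and $V$ can be written with $H$ as its only parameter. So if $H\notin S_0$ and $a\in A$, then $a\in V$ if and only if $h_{\mathfrak a}(a)<H$. This condition is preserved.

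**Step 2.** Let $x\in\Gamma$. We find an image $x'$ satisfying all requirements except preservation of the order.

By Step 1, assume that $S_0$ contains the values of all $h_{\mathfrak a}$ on $A+\mathbf Z[\sigma]x$. Regard $\Gamma$ as a module with predicates for the lattice terms over $S_0$. These are closed under multiplication by $n\ne0$, since
$$nH=H\cap n\Gamma,\qquad nH^{[\mathfrak a]}=H^{[n\mathfrak a]}\cap n\Gamma.$$

After multiplying to a common coefficient $n$, a formula $\exists y\bigwedge_i(n_iy-t_i\in U_i)$ says that $n\Gamma$ and finitely many cosets of lattice terms have a common point. By distributivity (the Chinese remainder theorem), this holds if and only if they meet pairwise. Hence every positive primitive formula is equivalent to a conjunction of conditions $t\in U$.

In one variable such a conjunction has the form $ny\in U$ with $U\subseteq n\Gamma$. So the indices between positive primitive subgroups are described by index predicates. By the Baur–Monk theorem [Ho, Appendix A.1], $f|_A$ is elementary for these module structures. Let $x'$ realize the image of the type of $x$.

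**Step 3.** We correct $x'$ so that the order is preserved.

Extend $h_0$ to $\Gamma\otimes\mathbf Q(\sigma)$, and put $A_1=A\otimes\mathbf Q(\sigma)$. We may assume $x\notin A_1$. If $a,a_0\in A_1$ and $h_0(x-a_0)<h_0(x-a)$, then $x-a$ has the sign of $a_0-a$, and this sign is preserved.

So we need only treat the case where $h_0(x-a)$ attains a least value $H$, say at $a_0$. The remaining signs are determined by the cut of $x-a_0$ over the image of $A_1\cap(H^+\otimes\mathbf Q(\sigma))$ in $(H^+/H)\otimes\mathbf Q(\sigma)$. By density and saturation there is $d\in\bigcap_{n\ne0}nf(H^+)$ such that $x'+d-fa_0$ lies in the corresponding cut.

Replacing $x'$ by $x'+d$ does not affect any condition $nx'-fa\in V$, for $n\ne0$ and $V$ a sum of generators. Indeed, either $V$ contains $d$, or $V\subseteq fH$ and the condition fails both before and after. ∎

### 4.2. Blocks

An element of a chain is a *jump* if it has an immediate successor.

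**Definition 4.4.** A *block system* for $p$ consists of a countable chain $S$ with distinct endpoints, in which every nonempty interval $[H,H')$ contains a jump, and a countable set of *blocks*. A block $b$ has a *level* $H_b\in S$ other than the top, a *prime* $\ell_b\ne p$, and a *depth* $s_b\in\{1,2,\dots,\infty\}$. We require:

$(*)$ If $s_b<\infty$ and $H'>H_b$, then some block with prime $\ell_b$ has level in $(H_b,H')$.

For a countable $q$-structure, put
$$W_\ell(H,s)=(H^{[\ell^s]}+\ell\Gamma)/(H+\ell\Gamma).$$
Attach to it $\dim W_\ell(H,s)/W_\ell(H,s+1)$ blocks of level $H$, prime $\ell$ and depth $s$, and $\dim\bigcap_sW_\ell(H,s)$ such blocks of depth $\infty$.

**Lemma 4.5.** *This is a block system, and every block system for $p$ arises in this way.*

*Proof.* If $x\in H'\setminus H$, then $h_0(x)$ is a jump in $[H,H')$. Suppose that no block with prime $\ell$ has level in $(H,H')$. Then $h_\ell$ takes no value there, so $H'/H''$ is $\ell$-divisible whenever $H<H''\le H'$. Hence $H^{[\ell^s]}=H'+\ell^s\Gamma$, and $W_\ell(H,s)$ does not depend on $s$. This proves $(*)$.

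Conversely, let a block system be given. Put $D_b=\mathbf Z_{(\ell_b)}$. Add infinitely many auxiliary blocks $z$ at each jump, with $D_z=\mathbf Q$. We exhaust the blocks by increasing finite sets $X_t$, and $S$ by increasing finite sets $S_t$ containing the endpoints and the levels of $X_t$.

Let $\Gamma_t=\bigoplus_{b\in X_t}D_be_b$. The map $\Gamma_t\to\Gamma_{t+1}$ fixes $e_b$ if $H_b$ is a jump, and otherwise is given by
$$e_b\longmapsto e_b+\ell_b^{s_b}e_y+e_z .$$
Here $y$ is a block with prime $\ell_b$, omitted if $s_b=\infty$, and $z$ is auxiliary. They are chosen outside $X_t$, distinct for distinct $b$, and with $H_b<H_y\le H_z<H'$, where $H'$ follows $H_b$ in $S_t$. Definition 4.4 permits these choices. We include $y$ and $z$ in $X_{t+1}$.

Let $\Gamma$ be the direct limit. The transition maps do not alter existing coordinates, so each $c\in\Gamma$ has well defined coordinates $c_b$. Identify $H\in S$ with $\{c:c_b=0\text{ whenever }H_b\ge H\}$. Working in a large $\Gamma_t$, we see that for $n\ge0$,
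$$H+n\Gamma=\{c:c_b\in nD_b\text{ whenever }H_b\ge H\}.$$

To see that $h_n(c)$ exists, follow the top level of $\{b\in X_t:c_b\notin nD_b\}$ as $t$ grows. Blocks below the top level produce only blocks below it. If $n=0$, the top level is a jump after one step and then stays fixed. If $n>0$, each rise of the top level increases the least value of $\mathrm{ord}_{\ell_b}(c_b)$ among the top blocks of this set. That value is less than $\log_2n$, so the top level stabilizes.

Choose $\mathbf Q$-linearly independent reals $r_b$. Give $c\ne0$ the sign of the finite sum $\sum_{H_b=h_0(c)}c_br_b$. Then $\Gamma$ is a $p$-divisible ordered group with spine $S$.

Finally, reduce modulo $\ell$ the coordinates at blocks of level $H$ and prime $\ell$. This embeds $W_\ell(H,s)$ in a direct sum of copies of $\mathbf F_\ell$. If $s_b\ge s$, then $e_b\in H^{[\ell^s]}$. If $s_b<s$ and $c\in H^{[\ell^s]}$, then $\ell^s$ divides a coordinate $c_y=\ell^{s_b}c_b$, so $\ell$ divides $c_b$. Thus the blocks of depth at least $s$ give a basis of $W_\ell(H,s)$. ∎

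Fix $q$, so large that the ideals under consideration specialize to nonzero ideals $n\mathbf Z$. Let $\widehat U$ be obtained from $U$ by replacing all generators $n\Gamma$ and $H^{[n]}$ by $\Gamma$. It is a member of $\bar H$, determined by the order type of $\bar H$, and $m\widehat U\subseteq U\subseteq\widehat U$ for some $m>0$.

For a block $b$ put $e=\mathrm{ord}_{\ell_b}(n)$, and define $\mu_b$ on generators as follows.

| | $H_b<H$ | $H_b=H$ | $H_b>H$ |
|---|---|---|---|
| $\mu_b(H)$ | $0$ | $\infty$ | $\infty$ |
| $\mu_b(H^{[n]})$ | $0$ | $\max(0,e-s_b)$ | $e$ |
| $\mu_b(n\Gamma)$ | $e$ | $e$ | $e$ |

Extend $\mu_b$ to lattice terms by sending $+$ to $\min$ and $\cap$ to $\max$.

**Lemma 4.6.** *Let $U'\subseteq U$ be as in an index predicate. If $\widehat{U'}\ne\widehat U$, the index is infinite. Otherwise, in $\mathbf N\cup\{\infty\}$,*
$$[U:U']=\prod_{H_b<\widehat U}\ell_b^{\,\mu_b(U')-\mu_b(U)}.$$

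*Proof.* The first assertion is clear. In the second case $U/U'$ has finite exponent. Fix $\ell$, and let $\mathrm{gr}_jU$ be the image of $\{x:\ell^jx\in U\}$ in $\Gamma/\ell\Gamma$. Filtering by the $\ell^j\Gamma$ shows that the $\ell$-part of $U/U'$ has length $\sum_j\dim(\mathrm{gr}_jU/\mathrm{gr}_jU')$.

By Lemma 4.2, $\mathrm{gr}_j$ is a lattice homomorphism. It sends $H$ to the image of $H$. For $j\ge e=\mathrm{ord}_\ell(n)$ it sends $n\Gamma$ and $H^{[n]}$ to the whole space. For $j<e$ it sends them to $0$ and to the image of $H^{[\ell^{e-j}]}$ respectively.

These images form a chain. Say that a block $b$ with prime $\ell$ *belongs* to the image of $H$ if $H_b<H$. Say that it belongs to the image of $H^{[\ell^s]}$ if $H_b<H$, or if $H_b=H$ and $s_b\ge s$. By the definition of blocks, the relative dimension of two members of the chain is the number of blocks belonging to one and not the other. Since $b$ belongs to $\mathrm{gr}_jU$ exactly when $j\ge\mu_b(U)$, summing over $j$ gives the formula. ∎

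### 4.3. Changing the Scalar

**Proposition 4.7.** *Let $\beta$ be a sentence.*

1. *One can decide, given $\beta$ and $q$, whether $\beta$ is satisfiable at $q$.*
2. *One can compute an integer $N$ and a finite set $\mathcal G$ of nonconstant integer polynomials with nonzero constant term, with the following property. Let $q,q'>N$ be congruent modulo $N$, and let each $g(q')$, $g\in\mathcal G$, have a prime factor greater than $N$. If $\beta$ is satisfiable at $q$, then it is satisfiable at $q'$.*

*Proof.* Apply Proposition 4.3, and take $N$ beyond the resulting bound. Let $\Phi\ni1$ be a finite set of nonzero polynomials containing generators of all ideals which occur, and take $N$ beyond their roots. Let $\mathcal G$ consist of their nonconstant irreducible factors other than $\sigma$, up to sign. Let $M$ exceed the thresholds $m$ which occur, the contents of the members of $\Phi$, and the absolute values of the pairwise resultants in $\mathcal G\cup\{\sigma\}$. Take $N$ divisible by $M!$.

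The *type* of a block at $q$ records whether its depth is finite, and the numbers
$$\min\bigl(M,\ \ell_b^{\,\mu_b(U')-\mu_b(U)}\bigr)$$
in Lemma 4.6, for each pair $U,U'$ which occurs and each order type of $(H_b,\bar H)$. There are finitely many types. By Lemma 4.6, for $q>N$ the truth of $\beta$ is a fixed first order property of $S$, the levels of the blocks, and their types.

(1) Let $q>N$. All primes $\ell>M$ not dividing $q\prod_{f\in\Phi}f(q)$ give the same types, and merging them into one prime preserves $(*)$. So finitely many primes suffice. For each of them the available types can be listed, as the type is constant for large finite depths.

Insert the blocks into $S$ directly after their levels, colored by prime and type. By Lemma 4.5, we are asking whether an explicit first order sentence holds in some countable colored chain. This is decidable [Rab].

For $q\le N$, replace $\sigma$ by the integer $q$ in $\beta$, and test the new sentence at a large power of $p$.

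(2) We convert a block system satisfying $\beta$ at $q$ into one for $q'$, with the same chain and the same indices truncated at $M$.

**Step 1.** Blocks with prime $\ell\le M$.

Here $\ell\nmid q$, so $\ell\nmid q'$. Consider the integers $d=\mathrm{ord}_\ell(f(q)/f'(q))$ for $f,f'\in\Phi$; they include $0$. The type of a block of depth $s$ depends only on the numbers $d$ and $s-d$, truncated to $[-M,M]$. So the set of types obtained as $s$ varies depends only on the differences $d-d'$, truncated to $[-2M,2M]$.

Each such difference is $\mathrm{ord}_\ell(A(q)/B(q))$ for fixed integer polynomials $A,B$ which are coprime over $\mathbf Q$. Since the ideal $(A,B)$ contains a nonzero integer, the truncation depends only on $q$ modulo a computable power of $\ell$. Take $N$ divisible by these powers. We can then change the depth of each block so that its type at $q'$ is its former type at $q$.

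**Step 2.** Blocks with prime $\ell>M$.

For these it matters only whether $\mu_b(U')-\mu_b(U)$ is positive. If $\ell$ divides no $g(q)$, replace it by a prime greater than $M$ not dividing $q'\prod_gg(q')$.

Otherwise $\ell$ divides exactly one $g(q)$, say with exponent $e$. Then $\mathrm{ord}_\ell f(q)$ is $e$ times the multiplicity of $g$ in $f$. Hence each finite $\mu_b(U)$, as a function of the depth, is affine on every interval $[ej,e(j+1)]$. A nonnegative affine function is positive at an interior point if and only if it is positive at an endpoint. So we may replace a block whose depth lies inside such an interval by two blocks at the same level, of depths $ej$ and $e(j+1)$.

Blocks of depth $0$ so produced can be discarded. Indeed, for any given $\bar H$, such a block has the same $\mu$ as a block with prime $\ell$ at a slightly higher level, and one exists by $(*)$.

All finite depths are now multiples of $e$. Choose a prime $\ell'>N$ dividing $g(q')$, with exponent $e'$. It divides neither $q'$ nor the value at $q'$ of another member of $\mathcal G$. Replace the prime $\ell$ by $\ell'$, and each depth $ej$ by $e'j$. This multiplies $\mu_b$ by $e'/e$ and preserves types.

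All these changes preserve $(*)$, so Lemma 4.5 gives the required $q'$-structure. ∎

**Theorem 4.8.** *Given a sentence $\alpha$ of difference fields and a sentence $\beta$, one can decide whether $\beta$ is satisfiable at some $q\in Q_\alpha$.*

*Proof.* Take $N$ and $\mathcal G$ from Proposition 4.7. We can test any finite set of prime powers. So by Fact 2.2 we may assume that $Q_\alpha$ is infinite, lies above $N$, and lies in one class modulo $N$. It then contains infinitely many powers of some prime $p$.

The greatest prime factor of $xg(x)$ tends to infinity with $x$, since this polynomial has two distinct roots [Si]. Taking $x$ to be a large power of $p$, we see that some $q'\in Q_\alpha$ satisfies the hypothesis of Proposition 4.7(2). Find one by search, and test $\beta$ at $q'$. ∎

## 5. Decidability

**Lemma 5.1.** *Let $\Gamma\ne0$ be a countable $p$-divisible ordered abelian group and let $e\in\mathbf N\cup\{\infty\}$. There is a standard pair of characteristic $p$ in which $K$ has value group $\Gamma$ and imperfection degree $e$.*

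*Proof.* The Hahn field $L=\mathbf F((t^\Gamma))$ is Henselian and defectless, so $G_L$ has order prime to $p$. By cardinality it contains a tuple $x$ of length $e$ which is algebraically independent over the perfect field $\mathbf F(t^\Gamma)$. Let $K$ be the relative separable closure of $\mathbf F(t^\Gamma,x)$ in $L$. It is strictly Henselian and has the required invariants, and $G_K$ is a quotient of $G_L$. ∎

**Theorem 5.2.** *The Frobenius theory of $\mathcal T$ is decidable.*

*Proof.* We decide whether a given sentence $\theta$ holds in some $(K,v,\phi_q)$ with $(K,v)\in\mathcal T$.

By the facts in §2.1, $v$ is a coarsening, possibly improper, of a strictly Henselian valuation $w$. If $w$ is trivial then $K$ is separably closed, and an elementary extension carries a nontrivial valuation. So we may take $w$ nontrivial. Conversely, every coarsening of $w$ is Henselian. Thus we may regard $\theta$ as a sentence about the field $K$ of a standard pair, with a predicate for a convex subgroup $\Delta\subseteq\Gamma_K$.

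By Theorem 3.4 and compactness, $\theta$ is equivalent modulo $\mathrm{TP}$ to a finite disjunction of sentences $\alpha\wedge\beta\wedge\iota$. Here $\alpha$ concerns the residue difference field and $\beta$ concerns $(\Gamma_K,\Delta,\sigma)$. The sentence $\iota$ is a Boolean combination of "$K$ is inversive" and statements "the characteristic is $p$ and $[K:K^p]=p^e$". We find this disjunction by searching for a proof. Lemma 3.2 then gives $N$ such that the equivalence holds in all standard pairs with $q>N$.

In a standard pair, $\alpha$ holds if and only if $q\in Q_\alpha$, and $K$ is inversive if and only if $e=0$. By Lemma 5.1, $(\Gamma_K,\Delta)$ and $e$ can be prescribed independently. The primes for which $\iota$ can be satisfied form a computable finite or cofinite set. We absorb this condition, and the condition $q>N$, into $\alpha$. Theorem 4.8, applied to $(\exists\Delta\in S)\,\beta$, now decides whether $\theta$ is satisfiable with $q>N$.

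For each $q\le N$, replace $\sigma(x)$ by $x^q$ in $\theta$ and specify the characteristic. The new sentence does not mention $\sigma$, so it is satisfiable with $q$ if and only if it is satisfiable with a large power of $p$. We have just shown how to decide this. ∎

**Remark 5.3.** The field of a standard pair is separably closed exactly when $\Gamma_K$ is divisible, that is, when there are no blocks. Restricting the algorithm to this case recovers the decidability theorem of [DHa].

## 6. Undecidability

### 6.1. Coding Small Sets

Say that a formula *codes small sets* in a class of fields with Frobenius if, for every $n$, the class has a member $(L,\phi_q)$ with $\mathbf F_q\subseteq L$ and $q>n^2$, in which instances of the formula cut out all nonempty subsets of $\mathbf F_q$ of size at most $n$.

**Lemma 6.1.** *In such a class all finite graphs are uniformly interpretable with parameters. Hence every theory true in the class is undecidable.*

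*Proof.* The field $\mathbf F_q$ is defined by $\sigma x=x$. If $V\subseteq\mathbf F_q$ and $q>|V|^4$, then $(u,u')\mapsto u+cu'$ is injective on $V^2$ for some $c\in\mathbf F_q$. So a graph on $V$ is coded by $c$ and two small sets. The theory of finite graphs is hereditarily undecidable [ELTT]. ∎

Call a field $K$ of characteristic $p$ *wild* if some formula of difference fields codes small sets in its finite separable extensions.

To prove that $K$ is wild, it suffices to cut out the sets in separable algebraic extensions $M$ of any degree, using a fixed existential ring formula or its negation. Indeed, a finite subextension of $M$ containing $\mathbf F_q$, the parameters and the existential witnesses gives the same sets.

**Lemma 6.2.** *If $p$ divides the order of $G_K$, then $K$ is wild.*

*Proof.* Let $M$ be the fixed field of a nontrivial procyclic pro-$p$ subgroup. Put $\wp x=x^p-x$ and choose $c\in M\setminus\wp M$. The field $M_0=M\cap\mathbf F$ is infinite. Take $\mathbf F_q\subseteq M_0$, and $s\in M_0$ of degree at least $q$ over $\mathbf F_q$. The elements $b_a=1/(s-a)$, $a\in\mathbf F_q$, are linearly independent over $\mathbf F_q$. So the Moore matrix $(b_a^{p^{-i}})_{a,\,0\le i<q}$ is invertible.

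Given $A\subseteq\mathbf F_q$, choose $\alpha_i\in M_0$ such that $\sum_ib_a^{p^{-i}}\alpha_i$ is $0$ for $a\in A$ and $1$ otherwise. Put $t=\sum_i(\alpha_ic)^{p^i}$. Then
$$b_at\equiv c\sum_ib_a^{p^{-i}}\alpha_i\pmod{\wp M},$$
so $A=\{a:t/(s-a)\in\wp M\}$. ∎

### 6.2. An Equidistribution Statement

The proof of the next proposition is an instance of degree lowering [Pe, PP]; see [AB] for this method in small characteristic.

**Proposition 6.3.** *Fix distinct $a_1,\dots,a_m\in\mathbf F$. Let $k$ be a finite field containing them, and let $F_i\colon k\to\mathbf C$ be bounded by $1$. As $|k|\to\infty$, uniformly in the $F_i$,*
$$\Lambda(F_1,\dots,F_m):=\mathop{\mathbf E}_{x,y\in k}\ \mathop{\mathbf E}_{s\ne a_1,\dots,a_m}\prod_iF_i\Bigl(x+\frac y{s-a_i}\Bigr)=\prod_i\mathbf EF_i+o(1).$$

*Proof.* We may assume $m\ge3$. Put $b_i=1/(s-a_i)$. Fix a nontrivial additive character $e$ and put $e_\xi(x)=e(\xi x)$. Let $\Delta_uF(x)=F(x+u)\overline{F(x)}$, and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_r}$ for $h\in k^r$. The Gowers norms are given by $\|F\|_{U^r}^{2^r}=\mathbf E_{x,h}\Delta_hF(x)$.

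If $u_i$ is bounded by $1$ and independent of $h_i$, repeated Cauchy–Schwarz gives
$$\Bigl|\mathbf E_hG(h)\prod_{i=1}^ru_i(h)\Bigr|^{2^r}\le\mathbf E_{h^0,h^1}\prod_{\omega\in\{0,1\}^r}C^{|\omega|}G(h^\omega).\tag{6.1}$$
Here $C$ is complex conjugation and $h^\omega=(h_i^{\omega_i})_i$. For $G(h)=F(x+\sum h_i)$ the right side is $\|F\|_{U^r}^{2^r}$.

For fixed $s$, substitute $y=\sum_{i\ge2}h_i/(b_1-b_i)$ and $x+yb_1=\sum_{i\ge2}h_i$. Then $(x,y)$ is uniformly distributed, and $x+yb_i$ is independent of $h_i$. Hence
$$|\Lambda(F_1,\dots,F_m)|\le\|F_1\|_{U^{m-1}}.\tag{6.2}$$

We prove the proposition when all but at most $j$ of the $F_i$ are characters, by induction on $j$. If $F_i=e_{\xi_i}$ for $i\ge2$, the average over $y$ vanishes unless $\sum_{i\ge2}\xi_i(b_i-b_1)=0$. This holds for at most $m$ values of $s$, unless all $\xi_i$ are zero. That settles $j=1$.

Let $j\ge2$, with $F_i$ a character for $i>j$. By linearity and induction we may assume $\mathbf EF_2=0$. Suppose that $|\Lambda|\gg1$, that is, $|\Lambda|$ is bounded below along a sequence with $|k|\to\infty$. Put
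$$D(x)=\mathbf E_{y,s}\prod_{i\ge2}F_i\bigl(x+y(b_i-b_1)\bigr).$$
Then $\Lambda(F,F_2,\dots,F_m)=\mathbf E\,FD$ for every $F$. So $\mathbf E|D|^2\gg1$, and (6.2) with $F_1=\overline D$ gives $\|D\|_{U^{m-1}}\gg1$.

**Claim.** If $r\ge1$ and $\|D\|_{U^{r+2}}\gg1$, then $\|D\|_{U^{r+1}}\gg1$.

A bounded function with large $U^2$-norm has a large Fourier coefficient. So there are a set $\mathcal H\subseteq k^r$ of density $\gg1$, a function $\xi\colon k^r\to k$, and numbers $c_h$ of modulus $1$, such that
$$c_h\,\mathbf E_x\Delta_hD(x)e_{\xi(h)}(x)\gg1\qquad(h\in\mathcal H).$$
Put $c_h=0$ outside $\mathcal H$ and average over $h$. Expand the factor $D(x+\sum h_i)$ of $\Delta_hD(x)$ as an average over $y,s$. Each other factor of $\Delta_hD(x)$ is independent of some $h_i$. Applying (6.1) for fixed $x,y,s$, and then Hölder's inequality, gives
$$\mathbf E_{h^0,h^1}\prod_\omega|c_{h^\omega}|\cdot\bigl|\Lambda(e_{\partial\xi},\widetilde F_2,\dots,\widetilde F_m)\bigr|\gg1,$$
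where $\partial\xi=\sum_\omega(-1)^{|\omega|}\xi(h^\omega)$ and $\widetilde F_i(x)=\prod_\omega C^{|\omega|}F_i(x+\sum_th_t^{\omega_t})$.

For $i>j$ the function $\widetilde F_i$ is constant. By induction, this $\Lambda$ is $o(1)$ unless $\partial\xi=0$. Fixing a suitable $h^1$, we find a subset of $\mathcal H$ of density $\gg1$ on which $\xi=\sum_{i=1}^r\xi_i$, with $\xi_i$ independent of $h_i$. Using (6.1) once more,
$$1\ll\mathbf E_h\Bigl|\mathbf E_x\Delta_hD(x)\,e\Bigl(x\sum_i\xi_i(h)\Bigr)\Bigr|^2=\mathbf E_{x,u,h}\Delta_h\Delta_uD(x)\prod_ie(u\xi_i(h))\le\mathbf E_u\|\Delta_uD\|_{U^r}\le\|D\|_{U^{r+1}}^2 .$$
This proves the claim.

Thus $\|D\|_{U^2}\gg1$, so $|\Lambda(e_\xi,F_2,\dots,F_m)|\gg1$ for some $\xi$. As $\mathbf EF_2=0$, this contradicts the induction hypothesis. ∎

**Corollary 6.4.** *Fix $q$ and $\delta>0$. Let $k\supseteq\mathbf F_q$ be a sufficiently large finite field, and let $Z\subseteq k$ have density in $[\delta,1-\delta]$. Then every subset of $\mathbf F_q$ has the form $\{a:x+y/(s-a)\in Z\}$ with $x,y\in k$ and $s\in k\setminus\mathbf F_q$.*

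*Proof.* Take each $F_i$ to be the indicator function of $Z$ or of its complement. ∎

### 6.3. Kummer Extensions

In this subsection and the next, $K$ is a field of characteristic $p$ which is not wild. By Lemma 6.2, $G_K$ has order prime to $p$. It is torsion free, as the characteristic is positive.

**Lemma 6.5.** *The field $K$ contains $\mathbf F$.*

*Proof.* Otherwise some subgroup $\mathbf Z_\ell\subseteq G_K$ acts nontrivially on $\mathbf F$. Let $M$ be its fixed field and $M_0=M\cap\mathbf F$. Then $\mathrm{Gal}(\mathbf F/M_0)\cong\mathbf Z_\ell$, so $M_0$ is infinite and contains the $\ell$-th roots of unity. By Kummer theory some $c\in M_0$ is not an $\ell$-th power in $M$. For each finite field $k$ with $c\in k\subseteq M_0$, the group $k^\times\cap M^{\times\ell}$ has index $\ell$ in $k^\times$. By Corollary 6.4, $K$ is wild. ∎

A *line* in a field $L\supseteq\mathbf F$ is the projectivization of a two-dimensional $\mathbf F$-subspace. Since $\mathbf F^\times$ is divisible, each point of a line has a class in $L^\times/L^{\times\ell}$.

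**Proposition 6.6.** *Let $L/K$ be separable algebraic and let $\ell\ne p$ be prime. On every line in $L$, the class in $L^\times/L^{\times\ell}$ is constant outside at most one point.*

*Proof.* After scaling, a line is spanned by $1$ and some $t\notin\mathbf F$. We first consider separable algebraic extensions $M/K$ with $G_M\cong\mathbf Z_\ell$. Choose $\chi\colon M^\times\to\mathbf Z/\ell$ with kernel $M^{\times\ell}$. Color $\mathbf P^1(\mathbf F)$ by $\pi_t(z)=\chi(t-z)$ and $\pi_t(\infty)=0$.

**Step 1.** There is $n$ such that, for all $M$ and $t$, the coloring $\pi_t$ is constant outside at most $n$ points.

Let $\psi(z)$ be the formula $\exists r\,(y_1+y_2z=r^\ell)$. Suppose that $\pi_t$ is not constant outside any set of $n$ points. We show, for any $q$, that the nonempty subsets of $\mathbf F_q$ of size at most $n$ are all cut out in $M$ by instances of $\psi$, or all by instances of $\neg\psi$. As $K$ is not wild, this bounds $n$.

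Let $Q$ run through a subsequence of the numbers $p^{N!}$ along which the density of each color in $\mathbf F_Q$ converges.

Suppose first that some color $c$ has limit density in $(0,1)$. Choose $\eta$ with $\chi(\eta)=-c$. Then
$$\pi_t\bigl(x+y/(s-a)\bigr)=c\iff\eta\bigl((t-x)(s-a)-y\bigr)\in M^{\times\ell},$$
which is an instance of $\psi(a)$. So Corollary 6.4 applies.

Otherwise some color $c$ has limit density $1$. The set $Z=\{z\in\mathbf F:\pi_t(z)\ne c\}$ has at least $n$ elements. Let $a_1,\dots,a_m\in\mathbf F_q$ be distinct, with $1\le m\le n$, and choose distinct $z_1,\dots,z_m\in Z$. Put $W=\prod_i(T-z_i)$, and let $R$ be the polynomial of degree less than $m$ with $R(z_i)=a_i$. Consider $f_\lambda=R+\lambda W$.

Apply Weil's bound to the curve whose function field is the splitting field of $\prod_{a\in\mathbf F_q}(f_\lambda-a)$ over $\mathbf F(\lambda)$. It shows that for $\gg Q$ values $\lambda\in\mathbf F_Q$, all the polynomials $f_\lambda-a$ split over $\mathbf F_Q$.

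The point $z_i$ is a root of $f_\lambda-a$ only for $a=a_i$, and is then simple for all but one $\lambda$. Any other root $z$ determines $\lambda=(a-R(z))/W(z)$. Since $|Z\cap\mathbf F_Q|=o(Q)$, we can choose $\lambda\ne0$ such that the $z_i$ are simple roots and all other roots have color $c$. Then
$$\{a\in\mathbf F_q:\chi(f_\lambda(t)-a)\ne mc\}=\{a_1,\dots,a_m\},$$
and the condition on the left is an instance of $\neg\psi$.

**Step 2.** We can take $n=1$.

Choose $M$ and $t$ with the largest number $n$ of exceptional points, and suppose $n\ge2$. After a Möbius change of $t$, the point $0$ is exceptional and $\infty$ is not. So $\chi(t)\ne0$.

Let $M'=M(u)$ with $u^\ell=t$. The norm of $u$ is $\pm t$, so $\chi\circ N_{M'/M}$ is nonzero and has kernel $M'^{\times\ell}$. With this character, $\pi_u(z)=\pi_t(z^\ell)$. This coloring has $1+\ell(n-1)>n$ exceptional points, a contradiction.

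**Step 3.** Let $L$ be arbitrary and let $\chi\colon L^\times\to\mathbf Z/\ell$ be nonzero. By Kummer theory, $\chi$ is the character of some $g\in G_L$, which we may take to generate a copy of $\mathbf Z_\ell$. Its fixed field $M$ satisfies $\ker\chi=L^\times\cap M^{\times\ell}$. By Step 2, $\chi$ has at most one exceptional point on a given line. Two characters cannot have different exceptional points, since their sum would have two. The proposition follows. ∎

### 6.4. Constructing a Valuation

**Lemma 6.7.** *For $L$ and $\ell$ as above, there is a largest valuation ring $\mathcal O_\ell(L)$ of $L$ whose units are $\ell$-th powers.*

*Proof.* Put $H=L^{\times\ell}$ and $D=\{x\in L^\times\setminus H:1+x\in H\}$. By Proposition 6.6, we have $\mathbf F^\times D=D$, and for $x\in L^\times\setminus H$ exactly one of $x,x^{-1}$ lies in $D$. Moreover, a line with two points in $H$ has at most one point outside $H$.

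**Claim.** If $x,y\in D$, then $x(1+y)\in D$.

Suppose not, and put $w=x^{-1}$. Then $w/(1+y)\in D$, so $w+b(1+y)\in H$ for all $b\in\mathbf F^\times$. Also $w+a\notin H$ for all $a\in\mathbf F$, as $x\in D$. The elements $1,y,w$ are linearly independent, since otherwise $w\in\mathbf F^\times y\subseteq D$.

For $b\ne0$, the line spanned by $1$ and $w+by$ has two points in $H$. So $w+a+by\in H$ for all but at most one $a$. For each $a$, the line spanned by $y$ and $w+a$ has two points outside $H$. So $w+a+by\in H$ for at most one $b$. These statements are incompatible on a $3\times3$ grid of pairs $(a,b)$, which proves the claim.

The rest is the construction of [AEJ]. Put $P=\{h\in H:hD\subseteq D\}$ and $\mathcal O=\{0\}\cup D\cup P$. By the claim, $1+D\subseteq P$. For $x\in D$ we have $-x/(1+x)\in D$, so also $(1+x)^{-1}\in P$. The identity
$$1+uz=(1-z)\Bigl(1+\frac{z(1+u)}{1-z}\Bigr)$$
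now shows that $1+uz\in P$ whenever $1+u\in P$ and $z\in D$.

Consequently $1+u\in P$ implies $u\in\mathcal O$. Indeed, if $0\ne u\notin H$ then $u\in D$, and if $u\in H$ then $uD\subseteq D$. It follows that $DD\subseteq\mathcal O$ and, as $-1\in P$, that $1+\mathcal O\subseteq\mathcal O$. If $h\in H\setminus P$, then $h^{-1}=z(hz)^{-1}\in DD$ for some $z\in D$.

So $\mathcal O$ is closed under multiplication and under adding $1$, and contains $u$ or $u^{-1}$ for each $u\ne0$. It is therefore a valuation ring, and its units lie in $H$. If $\mathcal O'$ is another such ring, then $D=\mathcal O'\setminus(H\cup\{0\})$, whence $\mathcal O'\subseteq\mathcal O$. ∎

**Proposition 6.8.** *A field of positive characteristic which is not wild is totally tame.*

*Proof.* Let $K\subseteq L\subseteq L'$ be finite separable extensions. Suppose that the units of a valuation on $L'$ are $\ell$-th powers. Then they are $\ell^n$-th powers for all $n$. Taking norms and using $\mathbf F\subseteq L$, we see that the units of its restriction are $\ell$-th powers in $L$. In particular $\mathcal O_\ell(L')\cap L\subseteq\mathcal O_\ell(L)$.

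If $L'/L$ is Galois, then $\mathcal O_\ell(L')$ is Galois invariant, and hence so is its coarsening lying over $\mathcal O_\ell(L)$. Thus $\mathcal O_\ell(L)$ is Henselian. If $L/K$ is Galois, then by invariance $\mathcal O_\ell(L)\cap K$ is Henselian too.

Suppose that $K$ has no strictly Henselian valuation, and let $w$ be its finest Henselian valuation. On every finite Galois extension $L$, the valuation $w$ refines all the $\mathcal O_\ell(L)$. So on every finite separable extension, the units of $w$ are $\ell$-th powers for all $\ell\ne p$.

By Kummer theory and Lemma 6.2, no finite separable extension of the residue field of $w$ has a cyclic extension of prime degree. This residue field is therefore separably closed, a contradiction. ∎

### 6.5. Henselianity

**Lemma 6.9.** *Let $K\supseteq\mathbf F$ and let $v$ be a valuation on $K$ which is not Henselian. Then some formula codes small sets in the structures $(K,v,\phi_q)$.*

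*Proof.* In some finite Galois extension $L$, the integral closure $R$ of $\mathcal O$ has two distinct maximal ideals $\mathfrak m_1,\mathfrak m_2$. The ring $R$ is defined by integrality of the characteristic polynomial. It is semilocal. If $c$ lies in $\mathfrak m_i$ and in no other maximal ideal, then $\mathfrak m_i=\{x\in R:xR+cR\ne R\}$. So $(L,\mathfrak m_1,\mathfrak m_2,\phi_q)$ is interpretable with parameters in $(K,v,\phi_q)$, uniformly in $q$.

Choose $s\in\mathbf F$ such that the $b_a=1/(s-a)$, $a\in\mathbf F_q$, are linearly independent over $\mathbf F_q$. Let $B$ be their span, of dimension $m=q$. Write
$$\prod_{b\in B}(T-b)=\sum_{i=0}^m(c_iT)^{q^{m-i}},\qquad P(T)=\sum_{i=0}^mc_iT^{q^i}.$$
Then $P$ is separable of degree $q^m$.

For $b\in B$ we have $\sum_i(c_ib)^{q^{-i}}=0$. Hence $bP=P_b^q-P_b$ for a unique $\mathbf F_q$-linear polynomial $P_b$ over $\mathbf F$, which depends linearly on $b$. If $b\ne0$, then $P_b$ has degree $q^{m-1}$, so it defines a nonzero functional $\ker P\to\mathbf F_q$. Thus the $P_{b_a}$ form a basis of the dual of $\ker P$.

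Given $A\subseteq\mathbf F_q$, choose $z\in\ker P$ with $P_{b_a}(z)=0$ exactly for $a\in A$. Choose $u\in\mathfrak m_1$ with $u\equiv z\pmod{\mathfrak m_2}$, and put $t=P(u)$. The only root of $y^q-y=b_at$ in $\mathfrak m_1$ is $P_{b_a}(u)$, and it lies in $\mathfrak m_2$ exactly when $a\in A$. Hence
$$A=\{a\in\mathbf F_q:\ \exists y\in\mathfrak m_1\cap\mathfrak m_2\quad(s-a)(\sigma y-y)=t\}.\qquad∎$$

**Theorem 6.10.** *Let $(K,v)\notin\mathcal T$ be a valued field of positive characteristic. Then all finite graphs are uniformly interpretable with parameters in its finite separable extensions with Frobenius. Every class containing these extensions has an undecidable Frobenius theory.*

*Proof.* If $K$ is wild, apply Lemma 6.1. Otherwise $K$ is totally tame and contains $\mathbf F$, by Proposition 6.8 and Lemma 6.5. So $v$ is not Henselian, and Lemmas 6.9 and 6.1 apply. ∎
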